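\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem{proposition}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{remark}[subsubsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}}
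\newcommand{\DD}{\mathtt{D}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}

\begin{document}

\title[The size of torsion in coherent cohomology]{The size of the torsion in the coherent cohomology of Hilbert modular varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the order of the torsion in the coherent cohomology of Hilbert modular Shimura varieties, in every degree and every paritious weight, uniformly in the level and in the discriminant of the field. This limits the number and the characteristic of the non-liftable Galois representations that occur. We also show that in each characteristic the density of forms of parallel weight one is exponentially small in the degree of the field.
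\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

In \cite{So}, C. Soul\'e used an argument of O. Gabber to bound the torsion in the homology of an arithmetic group by the size of a triangulation. In the finite covers of a fixed compact manifold, this argument shows that the logarithm of the order of the torsion is at most linear in the volume. N. Bergeron and A. Venkatesh (\cite{BV}) made a conjecture on when this rate is attained.

In \cite{ERX}, M. Emerton, D. Reduzzi and L. Xiao attached Galois pseudo-representations to the torsion in the \emph{coherent} cohomology of Hilbert modular varieties, as required by the method of F. Calegari and D. Geraghty (\cite{CG}). The local properties of these representations have been studied since (cf.\ \cite{ERX2}, \cite{DDW}). Much less is known about how many there are. For modular curves, the computations of K. Buzzard (\cite{Bu}) and G. Schaeffer (\cite{Sc}) show that torsion in weight one is plentiful and involves very large primes. At a given weight and level only finitely many primes occur, because the cohomology is finitely generated. This gives no bound on them, and there is no triangulation to which Gabber's argument could be applied.

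Here we prove a coherent analogue of the bound of Gabber and Soul\'e. We do not know of an earlier estimate of this kind for Hilbert modular varieties of dimension greater than one.

Let $F$ be totally real, of degree $g>1$ and discriminant $d_F$. Let $\Sh^{\tor}$ be a toroidal compactification of the Hilbert modular Shimura variety of level $\Gamma_{00}(N)$, with boundary $\DD$, where $N$ is admissible in the sense of \ref{moduli}. We view it over $R=\OO_K[1/Nd_F]$, where $K$ is a number field of degree bounded in terms of $g$ over which the automorphic line bundles are defined. Denote by $V$ the top self-intersection number of the determinant of the Hodge bundle. It is a constant multiple of the volume, and $V\ll h^+d_F^{3/2}N^{2g}$, where $h^+$ is the narrow class number. For a paritious weight $\kappa=((k_\tau)_\tau,w)$ put $|\kappa|=\max(2,\max_\tau|k_\tau|)$. Our main result is the following (cf.\ Theorem \ref{main}).

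\bigskip

\noindent\textbf{Theorem A.} \textit{There is a constant $C$, depending only on $g$, such that for all $F$, $N$ and $\kappa$ as above}
\[
\sum_{i=0}^{g}\log\#H^i(\Sh^{\tor}_R,\omega^\kappa(-\DD))_{\tors}\ \le\ C\,V\,|\kappa|^{g+1}\log(Nd_F|\kappa|).
\]

\bigskip

For each $F$ there are weights in which the left side is at least $V\log 2$ at all levels prime to a fixed prime (Proposition \ref{sharp}). The dependence on the level is therefore optimal up to the logarithm.

The theorem has two consequences. First, the pseudo-representations of \cite{ERX} that do not lift to characteristic zero in the same weight, level and degree can be counted \emph{in all characteristics at once}. If each is counted with weight $\log p$, the total is at most the right side above (Corollary \ref{galois}). Second, fix $F$, $\kappa$ and $\epsilon>0$. Then the dimension of each cohomology group modulo $p$ is within $\epsilon V$ of its dimension over $\CC$, except for a set of primes whose \emph{product} is at most $N^{O(1/\epsilon)}$ (Corollary \ref{excess}).

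Because of the logarithm, Theorem A says little about a fixed prime. In that direction we prove the following (cf.\ Theorem \ref{sparse}). Here $S_{\kk}(N,\cdot)$ denotes the cusp forms of weight $\kk$ on $\Sh^{\tor}$.

\bigskip

\noindent\textbf{Theorem B.} \textit{Fix $F$ and an admissible level $N_0$. For all admissible multiples $N$ of $N_0$ and all primes $p\nmid Nd_F$,}
\[
\dim S_{\one}(N,\overline{\FF}_p)\ \le\ 3^{-g}\dim S_{\mathbf 3}(N,\CC)+O(V/N),
\]
\textit{with an implied constant independent of $N$ and $p$.}

\bigskip

The main term of the dimension formula in parallel weight $k\ge2$ is $(k-1)^gV/g!$. So the main term in Theorem B is $(2/3)^g$ times the main term in weight two.

To describe the proof of Theorem A, take $g=2$ and parallel weight one. Suppose that $e_0,e_1,e_2$ are forms over $R$ of large parallel weight $t$ with no common zero. Their Koszul complex resolves $\omega^{\one}(-\DD)$. If its terms have no higher cohomology, then the groups we want are the cohomology groups of
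\begin{equation}\label{example}
S_{(1+t)\one}^{\oplus3}\longrightarrow S_{(1+2t)\one}^{\oplus3}\longrightarrow S_{(1+3t)\one}.
\end{equation}
Unlike the resolutions of \cite{ERX}, this one is not Hecke-equivariant. In exchange, it is defined in all characteristics at once.

Three ingredients make it effective. (\textit{i}) The partial Hasse invariants and the operators $b_\tau$ of \cite{ERX} show that nearly parallel weights are nef in every characteristic. This lets us choose $t$ independently of $N$, $d_F$ and $p$. (\textit{ii}) The $e_j$ can be pulled back from one fixed Siegel variety, so their Fourier coefficients are bounded independently of $F$. (\textit{iii}) Newforms provide a spanning set of each term of (\ref{example}) with small integral coefficients. We do not control a \emph{basis} of these lattices, and we do not need one: the torsion in a cokernel is bounded by any non-zero maximal minor formed from vectors in the image.

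Theorem B is a higher-dimensional version of Clifford's theorem. The leading exponents of forms of weight one make up a subset $A$ of a lattice of rank $g$, and $A+A+A$ consists of leading exponents in weight three. At large level $A$ cannot concentrate on a few hyperplanes, and the Brunn--Minkowski inequality applies.

Several of the tools are borrowed. For modular curves, the description of the torsion primes as divisors of minors of a matrix of Fourier coefficients underlies \cite{Bu} and \cite{Sc}. Our vanishing theorem follows the method of Deligne--Illusie (\cite{DI}), Hara (\cite{Ha}) and Lan--Suh (\cite{LS}). The remark that a split cotangent bundle removes the condition $p\ge g$ is in Achinger--Suh (\cite{AS}). The ample cone modulo $p$ is studied in \cite{TX} and \cite{Ya}; we need only an easy part of it. The use of leading exponents together with the Brunn--Minkowski inequality goes back to Okounkov (cf.\ \cite{KK}).

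Section 2 fixes the notation and recalls some standard facts. Section 3 supplies the three ingredients above. Section 4 bounds the order of vanishing of a cusp form and proves the theorems.

\bigskip

\noindent Our results fall short of a full description of the torsion in the following respects:
\begin{itemize}
\item We prove no lower bound in weight one, and we do not know whether the logarithm in Theorem A is needed.
\item For fixed $p$ one expects $\dim S_{\one}(N,\overline\FF_p)=o(V)$. Theorem B does not prove this.
\item We prove nothing about the restriction of the Galois representations to the places above $p$.
\end{itemize}

\section{Hilbert modular Shimura varieties}

We view $\overline\QQ$ inside $\CC$ and write $\overline\ZZ$ for its ring of integers. Let $\Sigma$ be the set of embeddings of $F$ in $\overline\QQ$ and let $\fd$ be the different of $F$. As in \cite{ERX}, let $K$ be the Galois closure of $F(\sqrt u:u\in\OO_F^{\times,+})$; its degree is bounded in terms of $g$. Set
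\[
Q=Nd_F,\qquad R=\OO_K[1/Q].
\]
Except in \ref{fixedp}, all implied constants, and all constants denoted $C$, depend only on $g$.

\subsection{Moduli spaces and compactifications}\label{moduli}

We begin by choosing small representatives of the narrow ideal classes.

\begin{lemma}\label{reps}
Every narrow ideal class of $F$ contains an integral ideal of norm $O(d_F^{g/2})$.
\end{lemma}

\begin{proof}
View a fractional ideal $\fa$ as a lattice in $\RR^\Sigma$ with the sup norm. Its first minimum is at least $\Nm(\fa)^{1/g}$. By Minkowski's second theorem, its last minimum is then at most $d_F^{1/2}\Nm(\fa)^{1/g}$. Hence $\fa$ meets every cube of side $Cd_F^{1/2}\Nm(\fa)^{1/g}$, and it contains a totally positive $x$ with $\Nm(x)\ll d_F^{g/2}\Nm(\fa)$. The ideal $x\fa^{-1}$ is as required.
\end{proof}

Let $\fb$ run through such a set of representatives and put $\fc=\fb^{-1}$. For $N\ge4$, let $\MM_\fc$ be the moduli scheme over $\ZZ[1/Q]$ of $\fc$-polarized Hilbert--Blumenthal abelian schemes with $\Gamma_{00}(N)$-level structure. Let $\MM_\fc^{\tor}$ be its toroidal compactification for a smooth, projective and sufficiently fine cone decomposition, stable under the totally positive units. The finite group $\Delta=\OO_F^{\times,+}/(\OO_{F,N}^\times)^2$ acts by rescaling the polarization.

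We call $N$ \emph{admissible} if $\Delta$ acts freely on each $\MM_\fc^{\tor}$. This is the standing assumption of \cite{ERX}, 2.1, and we keep it. Then $\Sh^{\tor}$ is the disjoint union of the schemes
\[
X=X_\fc=\MM_\fc^{\tor}/\Delta .
\]
Its coherent cohomology depends neither on the representatives $\fb$ nor on the cone decomposition. We will mostly work on one component $X$.

A tuple $\kk=(k_\tau)\in\ZZ^\Sigma$ is \emph{paritious} if its entries have the same parity, and we put $|\kk|=\max(2,\max|k_\tau|)$. For $\kappa=(\kk,w)$, the restriction to $X_R$ of the line bundle $\omega^\kappa$ of \cite{ERX}, 2.2, has the form $\omega^{\kk}\otimes_RI$. Here $I$ is an invertible $R$-module, and $\omega^{\kk}$ is a line bundle, independent of $w$, which pulls back to $\bigotimes_\tau\dot\omega_\tau^{\otimes k_\tau}$ on $\MM_{\fc,R}^{\tor}$; the $\dot\omega_\tau$ are the summands of the Hodge bundle. Tensoring with $I$ does not change the order of a finite module, so we may work with $\omega^{\kk}$.

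We use the following standard facts (cf.\ \cite{Di}, \cite{Ch}, \cite{FC}).

\begin{description}
\item[G1] $X$ is smooth and projective over $\ZZ[1/Q]$ with geometrically irreducible fibers, and $\DD$ is a relative simple normal crossing divisor. On a geometric fiber, the Kodaira--Spencer isomorphism writes $\Omega^1(\log\DD)$ as a direct sum of $g$ line bundles, and it identifies the canonical bundle with $\omega^{\mathbf 2}(-\DD)$.

\item[G2] A power of $\omega^{\one}$ descends to an ample line bundle on the minimal compactification $X^*$. There is an effective divisor $E$ supported on $\DD$ such that $-E$ is relatively ample for $X\to X^*$.

\item[G3] Put $V_\fc=(\omega^{\one})^g$, a positive integer, so that $V=\sum_\fc V_\fc$. By Hirzebruch--Mumford proportionality (\cite{Mu}),
\[
(\omega^{\kk})^g=V_\fc\prod\nolimits_\tau k_\tau,\qquad \omega^{\kk}\cdot(\omega^{\one})^{g-1}=\frac{V_\fc}{g}\sum\nolimits_\tau k_\tau ,
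\]
and $V_\fc$ is a constant multiple of the hyperbolic volume. Siegel's volume formula gives $V_\fc\ll d_F^{3/2}N^{2g}$.
\end{description}

\subsection{Geometric Hilbert modular forms and $q$-expansions}

For an $R$-algebra $R'$ put $S_{\kk}(R')=H^0(X_{R'},\omega^{\kk}(-\DD))$. The space $S_{\kk}(N,R')$ of the introduction is the direct sum of these over $\fc$.

Evaluation at the Tate object $(\mathbf G_m\otimes\fd^{-1})/q(\fb)$, with its canonical differential and level structure, attaches to a section $f$ of $\omega^{\kk}$ its $q$-expansion
\[
f=\sum_\nu a_\nu(f)q^\nu .
\]
Here $\nu$ runs over $0$ and the totally positive elements of $\fb\subset\OO_F$. By the $q$-expansion principle (\cite{Di}), a form is determined by this series. Moreover, a complex form is defined over a ring $R\subset R'\subset\CC$ as soon as its coefficients lie in $R'$.

Over $\CC$ the $q$-expansion is the Fourier expansion, with $q^\nu=e^{2\pi i\Tr(\nu z)}$. The space $S_{\kk}(\CC)$ consists of the holomorphic cusp forms of weight $\kk$ on $\mathfrak H^\Sigma$ for the group
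\[\Gamma=\left\{\begin{pmatrix}a&b\\c&d\end{pmatrix}:a\in\OO_F,\ b\in(\fb\fd)^{-1},\ c\in N\fb\fd,\ d\in1+N\OO_F,\ ad-bc\in\OO_F^{\times,+}\right\}.
\]
The direct sum of these spaces over $\fc$ is the space of adelic cusp forms of level $U_1(N)$.

\section{Weight shifting by forms of small size}

\subsection{Partial Hasse invariants and balanced weights}

\begin{definition}
A tuple $\mathbf l\in\QQ_{>0}^\Sigma$ is \emph{balanced} if $\min l_\tau>(1-2^{1-g})\max l_\tau$. A paritious tuple $\kk$ is \emph{good} if $\kk-\mathbf 2$ is balanced.
\end{definition}

Every parallel weight $k\ge3$ is good. If $\kk$ is any paritious tuple, then the entries of $\kk+t\one-\mathbf 2$ lie between $t-2|\kk|$ and $t+|\kk|$. It follows that
\begin{equation}\label{shift}
\kk+t\one\ \text{ is good for every integer }t\ge2^{g+1}|\kk|.
\end{equation}

\begin{lemma}\label{nef}
If $\mathbf l$ is balanced, the $\QQ$-line bundle $\omega^{\mathbf l}$ is nef on every geometric fiber of $X_R$.
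\end{lemma}

\begin{proof}
By specialization it suffices to treat a fiber of characteristic $p$, and we may pass to the finite cover $\MM_\fc^{\tor}$. Let $\sigma$ be the permutation of $\Sigma$ induced by Frobenius. For each $\tau$, the partial Hasse invariant $h_\tau$ is a section of $\dot\omega_{\sigma^{-1}\tau}^{\otimes p}\otimes\dot\omega_\tau^{\otimes-1}$. On its zero locus, the operator $b_\tau$ trivializes $\dot\omega_{\sigma^{-1}\tau}^{\otimes p}\otimes\dot\omega_\tau$ (\cite{ERX}, 3.1 and 3.2). So the degrees $d_\tau$ of the bundles $\dot\omega_\tau$ on an irreducible complete curve satisfy, for each $\tau$,
\begin{equation}\label{alt}
d_{\sigma\tau}\le p\,d_\tau\qquad\text{or}\qquad d_{\sigma\tau}=-p\,d_\tau .
\end{equation}

If $d_\tau$ and $d_{\sigma\tau}$ are both negative, then $|d_{\sigma\tau}|\ge p|d_\tau|$. Hence no $\sigma$-orbit consists only of negative degrees. Consider a maximal run $\sigma^{-n}\tau,\dots,\sigma^{-1}\tau$ of negative degrees, so that $n\le g-1$ and $d_\tau\ge0$. By (\ref{alt}) we have $d_\tau=p|d_{\sigma^{-1}\tau}|$, and therefore $|d_{\sigma^{-j}\tau}|\le2^{-j}d_\tau$ for $1\le j\le n$. Thus
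\[
\sum_{j=0}^nl_{\sigma^{-j}\tau}\,d_{\sigma^{-j}\tau}\ \ge\ \bigl(\min\mathbf l-(1-2^{1-g})\max\mathbf l\bigr)d_\tau\ \ge\ 0 .
\]
Different runs are followed by different elements $\tau$. Summing over the runs gives $\sum_\tau l_\tau d_\tau\ge0$.
\end{proof}

\begin{proposition}\label{vanishing}
If $\kk$ is good, then $H^i(X_R,\omega^{\kk}(-\DD))=0$ for $i>0$. Moreover $S_{\kk}(R)$ is projective, and its formation commutes with base change.
\end{proposition}

\begin{proof}
It is enough to prove the vanishing on each geometric fiber $Y$ of characteristic $p>0$. Put $L=\omega^{\kk-\mathbf 2}$. By Serre duality and \textbf{G1}, we must show that $H^b(Y,L^{-1})=0$ for $b<g$.

Let $\phi$ be the Frobenius of $Y$. The pair $(Y,\DD)$ lifts to Witt vectors of length two. By \cite{DI}, 2.1 and 4.2, there is therefore a morphism
\[
\Omega^1(\log\DD)[-1]\longrightarrow\phi_*\Omega^\bullet(\log\DD)
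\]
in the derived category which induces the inverse Cartier isomorphism in degree one. Write $\Omega^1(\log\DD)=L_1\oplus\dots\oplus L_g$. Then $\Omega^a(\log\DD)$ is the direct sum of the $L_{j_1}\otimes\dots\otimes L_{j_a}$ with $j_1<\dots<j_a$. On each summand we take the product, in this order, of the restrictions of the above morphism. The Cartier isomorphism is multiplicative, so for every $p$ this gives
\begin{equation}\label{decomp}
\bigoplus\nolimits_a\Omega^a(\log\DD)[-a]\simeq\phi_*\Omega^\bullet(\log\DD).
\end{equation}

Say that a line bundle $M$ is \emph{negative enough} if $H^b(Y,\Omega^a(\log\DD)\otimes M)=0$ whenever $a+b<g$. Let $E'$ be a divisor supported on $\DD$ with coefficients between $0$ and $p-1$. The inclusion of $\phi_*\Omega^\bullet(\log\DD)$ in $\phi_*(\Omega^\bullet(\log\DD)(E'))$ is a quasi-isomorphism (\cite{Ha}, Lemma 3.3). Tensor it with $M$, and use (\ref{decomp}) and the Hodge spectral sequence. We find that if $M^{\otimes p}(E')$ is negative enough, then so is $M$.

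By Lemma \ref{nef}, $L-\delta\,\omega^{\one}$ is nef for a small rational $\delta>0$. By \textbf{G2}, $L-\epsilon E$ is then ample for a small rational $\epsilon>0$. We may assume that the coefficients of $\epsilon E$ are less than $1$. Put
\[
M_n=L^{\otimes-p^n}(\lfloor p^n\epsilon E\rfloor).
\]
Then $M_0=L^{-1}$, and $M_{n+1}=M_n^{\otimes p}(E_n')$ with $E'_n$ as above. Each $M_n^{-1}$ is a power of a fixed ample line bundle, with exponent tending to infinity, tensored with one of finitely many line bundles. By Serre vanishing and duality, $M_n$ is negative enough for large $n$. Hence so is $M_0$, and the case $a=0$ is what we need.
\end{proof}

\begin{corollary}\label{rank}
If $\kk$ is good, then $S_{\kk}(R)$ has rank $O(|\kk|^gV_\fc)$.
\end{corollary}

\begin{proof}
The line bundle $L=\omega^{\kk}$ on $X_\CC$ is nef and big, by Lemma \ref{nef} and \textbf{G3}. It suffices to apply Matsusaka's inequality $h^0(L)\le L^g+g$, whose proof we recall. After a blow-up, the moving part $M$ of $|L|$ defines a morphism. Its image has some dimension $n\le g$ and degree at least $h^0(L)-n$. The bundle $L$ is nef and big on a general fiber. Hence $h^0(L)-n\le M^nL^{g-n}\le L^g$.
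\end{proof}

\subsection{The forms $e_j$}

\begin{definition}
A $q$-expansion $\sum a_\nu q^\nu$ has \emph{size at most $n$} if all $a_\nu$ lie in $\overline\ZZ$ and
\[
\sum\nolimits_{\Tr\nu\le B}|\iota(a_\nu)|\le B^n
\]
for every real $B\ge2$ and every automorphism $\iota$ of $\overline\QQ$.
\end{definition}

If two series have sizes at most $n$ and $n'$, then their product has size at most $n+n'$, and their sum has size at most $\max(n,n')+1$.

\begin{proposition}\label{ej}
There are an even integer $k_1>0$ and an integer $s$, depending only on $g$, and sections $e_0,\dots,e_s$ of $\omega^{k_1\one}$ on $X_R$ which have no common zero and have size $O(1)$.
\end{proposition}

\begin{proof}
Choose, once and for all, Siegel modular forms $\Phi_0,\dots,\Phi_r$ over $\ZZ$, of genus $8g$, level one and some even weight $k$, with no common zero on a toroidal compactification $\overline{\mathcal A}_{8g}$ (\cite{FC}, V.2).

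Let $A$ be the universal abelian scheme over $\MM_\fc$. Since $1\in\fc$, its $\fc$-polarization gives a polarization in the usual sense. Zarhin's trick (\cite{Za}) then puts a principal polarization on
\[
A'=(A\times A^\vee)^4=A\otimes_{\OO_F}(\OO_F\oplus\fc)^4 .
\]
The determinant of the Hodge bundle of $A'$ is $\bigotimes_\tau\dot\omega_\tau^{\otimes8}$, canonically up to sign. Under this identification the canonical generators at the Tate object agree up to sign. So $\varphi_j=\Phi_j(A')$ is a form of parallel weight $8k$, and it extends to $\MM_\fc^{\tor}$ by the K\"ocher principle.

These forms have no common zero. Indeed, any point of $\MM_\fc^{\tor}$ is the image of the closed point of a discrete valuation ring whose generic point maps to $\MM_\fc$. After a finite extension, this ring also maps to $\overline{\mathcal A}_{8g}$. The two resulting semi-abelian extensions of $A'$ agree (\cite{FC}, I.2.7), so one of the $\varphi_j$ generates at the given point.

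We now estimate the size. At the Tate object, the periods of $A'$ are monomials $q^\nu$ with $\nu\in\fb$. A basis of its character lattice and the principal polarization arrange the exponents into a symmetric matrix $P$ with entries in $\fb$. For $z\in\mathfrak H^\Sigma$, the period matrix of $A'$ is $\Tr(Pz)$, the trace being taken entry by entry. Let $c_j(T)$ be the Fourier coefficients of $\Phi_j$, indexed by positive semi-definite half-integral matrices. Then
\[
\varphi_j=\sum\nolimits_Tc_j(T)\,q^{\tr(TP)} .
\]
Taking $z=(i,\dots,i)$ shows that the integral matrix $\Tr(P)$ is positive definite. We choose the basis so that it is Minkowski reduced. Its diagonal entries are at least $1$, so $\Tr(P)\ge C^{-1}\cdot\mathrm{Id}$. A matrix $T$ which contributes to a term with $\Tr\nu\le B$ therefore has $\tr T\le CB$. There are $B^{O(1)}$ such matrices, and the $c_j(T)$ are integers that grow at most polynomially in $\tr T$. Hence $\varphi_j$ has size $O(1)$. The same holds for its translates under $\Delta$: these replace $P$ by $uP$ with $u\in\OO_F^{\times,+}$, and $\Tr(uP)$ is again integral and positive definite.

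It remains to descend to $X$. The $\varphi_j$ do not involve the level structure and have even parallel weight. So $\Delta$ acts on them through $\OO_F^{\times,+}/(\OO_F^\times)^2$, a group of order at most $2^g$. For each $j$ and $n$, take the $n$th elementary symmetric function of the translates of $\varphi_j$ under this group, and raise it to the power $(2^g)!/n$. The resulting forms are $\Delta$-invariant and have weight $k_1=8k\,(2^g)!$. They have size $O(1)$ and no common zero. Repeating some of them if necessary, we may assume that their number is $s+1=2^g(r+1)$.
\end{proof}

\subsection{Construction of a spanning set}

Let $\kk$ be paritious with all $k_\tau\ge2$. For an adelic newform $f$ of weight $\kk$, let $\sum\lambda_f(\fa)\Nm(\fa)^{-z}$ be its $L$-series in the unitary normalization. We use the following results.

\begin{description}
\item[N1] (\cite{Sh}, \S2, and the theory of newforms.) The space $S_{\kk}(\CC)$ is spanned by the series
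\[
f_\fe=\sum_{0\ll\nu\in\fe\fb}\lambda_f(\nu\fe^{-1}\fb^{-1})\prod\nolimits_\tau\tau(\nu)^{(k_\tau-1)/2}\,q^\nu ,
\]
where $f$ is a newform of some level $\mathfrak n$ and $\fe$ is an integral ideal with $\mathfrak n\fe\mid N$. Up to a scalar, $f_\fe$ is the $\fc$-component of the oldform attached to $f$ and $\fe$. Its coefficients lie in a number field.

\item[N2] (\cite{Hi}, Theorem 4.11.) The normalized Hecke operators have integral eigenvalues. That is, for every integral ideal $\fa$, the fractional ideal $\lambda_f(\fa)\prod_\tau\tau(\fa)^{(k_\tau-1)/2}$ of $\overline\ZZ$ is integral.

\item[N3] (\cite{Sh}, Proposition 2.6.) Every conjugate of $\lambda_f(\fa)$ is, up to sign, $\lambda_{f'}(\fa)$ for a newform $f'$ whose weight is a permutation of $\kk$.
\end{description}

\begin{proposition}\label{span}
If $\kk$ is good, then $S_{\kk}(\CC)$ is spanned by elements of $S_{\kk}(R)\otimes_R\overline\ZZ[1/Q]$ of size $O(|\kk|)$.
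\end{proposition}

\begin{proof}
We use the series $f_\fe$. Since $\fe\fb$ is integral, \textbf{N2} shows that their coefficients are algebraic integers. By the $q$-expansion principle they lie in $S_{\kk}(R)\otimes_R\overline\ZZ[1/Q]$.

The local parameters of a unitary cusp form at a prime $\mathfrak q$ have absolute value at most $\Nm(\mathfrak q)^{1/2}$. Together with \textbf{N3}, this bounds all conjugates of $\lambda_f(\fa)$ by $\Nm(\fa)^2$. If $\Tr\nu\le B$, all conjugates of $a_\nu(f_\fe)$ are therefore at most $B^{2g+g|\kk|/2}$ in absolute value. Distinct elements of $\OO_F$ are at distance at least $1$ in the sup norm, so there are at most $(B+1)^g$ such $\nu$.
\end{proof}

\section{The size of torsion Hilbert modular classes}

\subsection{Submodules containing small vectors}

The following form of Hadamard's inequality takes the place of Gabber's lemma.

\begin{lemma}\label{hadamard}
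Let $M_0\subset M\subset R^n$ be $R$-modules, and let $r\ge1$ be the rank of $M_0$. Suppose that $M_0\otimes_R\CC$ is spanned by elements of $M_0\otimes_R\overline\ZZ[1/Q]$ whose coordinates are algebraic integers with all conjugates of absolute value at most $H$. Then
\[
\log\#(M/M_0)_{\tors}\le[K:\QQ]\;r\log(\sqrt r\,H).
\]
\end{lemma}

\begin{proof}
We may assume that $M=R^n$. Choose $r$ independent vectors $x_1,\dots,x_r$ among the given ones. They lie in $M_0\otimes_RR'$, where $R'=\OO_{K'}[1/Q]$ for a finite extension $K'$ of $K$. Extending scalars to $R'$ raises the order of the torsion to the power $[K':K]$.

The torsion of $R'^n/(M_0\otimes R')$ is a quotient of the torsion of $R'^n/\sum R'x_i$. The order of the latter is the norm of the ideal of $R'$ generated by the $r\times r$ minors of $(x_1,\dots,x_r)$. One of these minors is a non-zero algebraic integer, and each of its conjugates has absolute value at most $(\sqrt rH)^r$. So this norm is at most $(\sqrt rH)^{r[K':\QQ]}$.
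\end{proof}

\subsection{Truncated $q$-expansions}

We need a bound of Sturm type which is polynomial in the discriminant as well as in the level and the weight. Its exponent does not matter.

\begin{lemma}\label{sturm}
Let $\kk$ be good and let $f\in S_{\kk}(\CC)$ be non-zero. Then $a_\nu(f)\ne0$ for some $\nu$ with $\Tr\nu\le(Q|\kk|)^C$.
\end{lemma}

\begin{proof}
Let $m$ be the least integer such that some partial derivative $\partial^\alpha f$ of total order $m$ does not vanish identically on the diagonal $\mathfrak H\subset\mathfrak H^\Sigma$. Then $f$ has multiplicity at least $m$ at a point $x$ of $X(\CC)-\DD$.

The sections $e_j$ define a morphism from $X_\CC$ to $\mathbb P^s$. By \textbf{G2} it factors through a finite morphism on $X^*_\CC$, so it is quasi-finite at $x$. Hence $g-1$ general hyperplanes through the image of $x$ meet the divisor of $f$ in a set in which $x$ is isolated. The intersection multiplicity at $x$ is at least $m$. The other contributions to the intersection number are non-negative, because $\omega^{k_1\one}$ is globally generated (\cite{Fu}, 12.2 and 12.4). By \textbf{G3},
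\[
m\le\omega^{\kk}\cdot(\omega^{k_1\one})^{g-1}\le k_1^{g-1}|\kk|V_\fc\le(Q|\kk|)^{C}.
\]

Put $N'=N\cdot\Nm(\fb\fd)$, so that $N'\le Q^C$ by Lemma \ref{reps}. The group $\Gamma$ contains $\Gamma_1(N')\subset SL_2(\ZZ)$. Since the lower derivatives of $f$ vanish on the diagonal, the function
\[
(\partial^\alpha f)(z,\dots,z)=(2\pi i)^m\sum\nolimits_\nu a_\nu(f)\,\nu^\alpha e^{2\pi iz\Tr\nu}
\]
is a non-zero elliptic modular form on $\Gamma_1(N')$, of weight $2m+\sum k_\tau$. By the valence formula, its order at infinity is at most $N'^2(2m+g|\kk|)$.
\end{proof}

\subsection{Koszul resolutions and pseudo-representations}

\begin{theorem}\label{main}
For every paritious $\kk$ and every $i$,
\[
\log\#H^i(X_R,\omega^{\kk}(-\DD))_{\tors}\ll V_\fc\,|\kk|^{g+1}\log(Q|\kk|).
\]
\end{theorem}

Theorem A follows by summing over $i$ and $\fc$.

\begin{proof}
Put $a=2^{g+1}|\kk|$ and $\kk_j=\kk+jak_1\one$. The sections $e_0^a,\dots,e_s^a$ have no common zero, so their Koszul complex is exact:
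\[
0\to\omega^{\kk}(-\DD)\to\omega^{\kk_1}(-\DD)\otimes R^{s+1}\to\dots\to\omega^{\kk_{s+1}}(-\DD)\otimes{\textstyle\bigwedge^{s+1}}R^{s+1}\to0 .
\]
For $1\le j\le s+1$ the weight $\kk_j$ is good by (\ref{shift}), and $|\kk_j|\ll|\kk|$. By Proposition \ref{vanishing}, the cohomology of $\omega^{\kk}(-\DD)$ is computed by the complex of projective $R$-modules
\[
M^i=S_{\kk_{i+1}}(R)\otimes{\textstyle\bigwedge^{i+1}}R^{s+1}\qquad(0\le i\le s).
\]
The torsion of $H^i$ is contained in the torsion of $M^i/dM^{i-1}$. We may assume that $dM^{i-1}\neq0$. By Corollary \ref{rank} its rank $r$ satisfies $r\ll|\kk|^gV_\fc$, and so $\log r\ll\log(Q|\kk|)$ by \textbf{G3}.

By Lemma \ref{sturm} there is a number $B=(Q|\kk|)^C$ such that the Fourier coefficients with $\Tr\nu\le B$ embed $M^i$ in some $R^n$. The space $dM^{i-1}\otimes\CC$ is spanned by the vectors $d(f\otimes\xi)$, where $f$ runs through the forms of weight $\kk_i$ given by Proposition \ref{span} and $\xi$ runs through the standard basis of $\bigwedge^iR^{s+1}$. These vectors lie in $dM^{i-1}\otimes_R\overline\ZZ[1/Q]$.

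Each component of such a vector is $0$ or $\pm e_j^af$. By Propositions \ref{ej} and \ref{span}, it has size $O(|\kk|)$. We can therefore apply Lemma \ref{hadamard} with $\log H\ll|\kk|\log B$, and we obtain
\[
\log\#(M^i/dM^{i-1})_{\tors}\ll r\,(\log r+|\kk|\log B)\ll V_\fc\,|\kk|^{g+1}\log(Q|\kk|).\qedhere
\]
\end{proof}

\begin{remark}
By Serre duality, the torsion subgroups of $H^i(X_R,\omega^{\kk})$ and $H^{g+1-i}(X_R,\omega^{\mathbf 2-\kk}(-\DD))$ have the same order. So the theorem also holds without the twist by $-\DD$.
\end{remark}

The factor $V$ cannot be improved.

\begin{proposition}\label{sharp}
Let $p\nmid d_F$ be a prime that does not split completely in $F$. There is a paritious weight $\kappa$ such that, for every admissible $N$ prime to $p$,
\[
\#H^1(\Sh_R^{\tor},\omega^\kappa(-\DD))_{\tors}\ge p^V .
\]
\end{proposition}

\begin{proof}
For $n\ge2$, Proposition \ref{vanishing} shows that $\dim S_{nk_1\one}(\CC)$ is a polynomial in $n$ with leading term $k_1^gV_\fc n^g/g!$. It is non-decreasing in $n$, since we can multiply by a non-zero $e_j$. Taking its $g$th difference gives $k_1^gV_\fc\le2^g\dim S_{t\one}(\CC)$, where $t=(g+2)k_1$. Hence $\dim S_{t\one}(\CC)\ge V_\fc$.

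Let $\fp$ be a prime of $R$ above $p$, and choose $\tau$ with $\sigma\tau\ne\tau$. Since $t$ is even, multiplication by $h_\tau^t$ embeds $S_{t\one}(R/\fp)$ in $S_{\kk}(R/\fp)$ for a paritious $\kk$ with $k_\tau=0$ (\cite{ERX}, 3.1). There are no non-zero complex cusp forms of such a weight (\cite{Fr}, I.4). So $S_{\kk}(R/\fp)$ is isomorphic to the $\fp$-torsion of $H^1(X_R,\omega^{\kk}(-\DD))$. Now sum over $\fc$.
\end{proof}

For the two corollaries, write $H^i(R')=H^i(\Sh^{\tor}_{R'},\omega^\kappa(-\DD))$ and $\FF_\fp=R/\fp$. Let $\mathcal T$ be the right side of Theorem A.

\begin{corollary}\label{excess}
For every $i$,
\[
\sum\nolimits_{\fp}\bigl(\dim H^i(\FF_\fp)-\dim H^i(\CC)\bigr)\log\#\FF_\fp\le\mathcal T .
\]
In particular, let $\epsilon>0$, and consider the primes $p\nmid Q$ such that $\dim H^i(\FF_\fp)\ge\dim H^i(\CC)+\epsilon V$ for some $\fp\mid p$. Their product is at most $(Q|\kappa|)^{C|\kappa|^{g+1}/\epsilon}$.
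\end{corollary}

\begin{proof}
There is an exact sequence
\begin{equation}\label{uct}
0\to H^i(R_\fp)/\fp\to H^i(\FF_\fp)\to H^{i+1}(R_\fp)[\fp]\to0 .
\end{equation}
So the difference of the two dimensions is non-negative, and it is at most the sum of the lengths of $H^i(R_\fp)_{\tors}$ and $H^{i+1}(R_\fp)_{\tors}$.
\end{proof}

Fix $i$ and $\fp$, and consider a system of eigenvalues of the Hecke operators $T_{\mathfrak q}$, $\mathfrak q\nmid pN$, that occurs in $H^i(\overline\FF_\fp)$. By \cite{ERX}, it is given by the Frobenius traces of a two-dimensional Galois pseudo-representation. We call this pseudo-representation \emph{non-liftable} if the system is not the reduction of one that occurs in $H^i(R_\fp)\otimes\overline K_\fp$.

\begin{corollary}\label{galois}
Let $n_\fp$ be the number of non-liftable pseudo-representations attached to $H^i(\overline\FF_\fp)$. Then
\[
\sum\nolimits_\fp n_\fp\log\#\FF_\fp\le\mathcal T .
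\]
In particular there are none if $\log p>\mathcal T$.

Suppose moreover that $p$ is odd, and that a cuspidal eigenform of parallel weight one over $\overline\FF_\fp$ has projective Galois image $PSL_2(\FF_{p^n})$ or $PGL_2(\FF_{p^n})$, with $p^n\ge7$. Then $\log p^n\ll V\log(Nd_F)$.
\end{corollary}

\begin{proof}
Let $\fm$ be the kernel of a non-liftable system in the polynomial Hecke algebra over $R_\fp$, and let $\FF_\fm$ be its residue field. By the Deligne--Serre lifting lemma, $\fm$ is not in the support of the free quotient of $H^i(R_\fp)$. The sequence (\ref{uct}) is Hecke-equivariant. So $\fm$ is in the support of $H^i(R_\fp)_{\tors}\oplus H^{i+1}(R_\fp)_{\tors}$, and the localization of this module at $\fm$ has order at least $\#\FF_\fm$. Theorem A gives
\[
\sum\nolimits_{\fp}\sum\nolimits_\fm\log\#\FF_\fm\le\mathcal T .
\]
Exactly $[\FF_\fm:\FF_\fp]$ systems have kernel $\fm$, and the first assertion follows.

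The Galois representation of a complex eigenform of parallel weight one has finite image (\cite{RT}). The projective image of its reduction is therefore solvable or isomorphic to $A_5$. So the form in the second assertion is non-liftable. Its Galois representation is absolutely irreducible, and hence can be realized over $\FF_\fm$. Comparing Sylow $p$-subgroups gives $p^n\le\#\FF_\fm$.
\end{proof}

\subsection{Weight one in a fixed characteristic}\label{fixedp}

For $I\subset\{1,\dots,g\}$, let $\pi_I:\ZZ^g\to\ZZ^I$ be the projection. We need a discrete Brunn--Minkowski inequality, taken from \cite{GT} and \cite{CL}. We include its proof.

\begin{lemma}\label{BM}
If $A,A'\subset\ZZ^g$ are finite and non-empty, then
\[
\sum\nolimits_I\#\pi_I(A+A')\ge\bigl((\#A)^{1/g}+(\#A')^{1/g}\bigr)^g .
\]
\end{lemma}

\begin{proof}
To compress a set in the $j$th direction, replace its $n$ points on each line parallel to the $j$th axis by the points of that line with $j$th coordinate $0,\dots,n-1$. This preserves the cardinality and does not enlarge any projection. The sum of the compressions of two sets lies in the compression of their sum. After compressing in each direction in turn, we may assume that $A$ and $A'$, and hence $A+A'$, are down-sets in $\ZZ_{\ge0}^g$.

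The left side is then $\#(A+A'+\{0,1\}^g)$, which is the volume of $(A+[0,1]^g)+(A'+[0,1]^g)$. The usual Brunn--Minkowski inequality finishes the proof.
\end{proof}

From now on $F$ and an admissible level $N_0$ are fixed, and implied constants may depend on them. Identify $\fb$ with $\ZZ^g$ by means of a basis $\beta_1,\dots,\beta_g$. Choose $y\in\RR_{>0}^\Sigma$ such that $\nu\mapsto\Tr(y\nu)$ is injective on $\fb$, and order $\fb$ by this function.

For a non-zero form $f$ over a field, let $v(f)$ be the least $\nu$ with $a_\nu(f)\ne0$. Then $v(ff')=v(f)+v(f')$. If $W$ is a finite-dimensional space of forms of a given weight, then $v$ takes exactly $\dim W$ values on $W-\{0\}$.

\begin{lemma}\label{simplex}
There are $\beta\in\fb$, an integer $k_2>0$, and forms $f_0,\dots,f_g$ over $\ZZ[1/N_0d_F]$, of level $N_0$ and weight $k_2\one$, whose leading terms are $q^\beta,q^{\beta+\beta_1},\dots,q^{\beta+\beta_g}$.
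\end{lemma}

\begin{proof}
Consider the totally positive $\nu$ such that $\max_\tau y_\tau\tau(\nu)<(1+1/g)\min_\tau y_\tau\tau(\nu)$. They are the lattice points of an open cone, so they include $\beta,\beta+\beta_1,\dots,\beta+\beta_g$ for some $\beta$. A totally positive unit $u\ne1$ has trace at least $g+1$, so $\Tr(yu\nu)>\Tr(y\nu)$ for such $\nu$. Thus $\sum_{u\in\OO_F^{\times,+}}q^{u\nu}$ has leading term $q^\nu$.

The completion of $X^*$ along the standard cusp is the ring of $q$-series invariant under $\OO_F^{\times,+}$ (\cite{Ch}, \cite{Di}). A high power of the ideal of the cusp involves only large exponents. By \textbf{G2}, forms of large and divisible parallel weight surject onto the quotient by this power. So we can approximate the $g+1$ series above to any order.
\end{proof}

\begin{theorem}\label{sparse}
Let $N=dN_0$ be admissible, and let $\FF$ be a geometric residue field of $R$. Then, with a constant independent of $N$ and $\FF$,
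\[
\dim S_{\one}(\FF)\le3^{-g}\dim S_{\mathbf 3}(\CC)+O(V_\fc/d).
\]
\end{theorem}

Theorem B follows by summing over $\fc$.

\begin{proof}
We may assume that $A=v(S_{\one}(\FF)-\{0\})$ is non-empty. Let $T=\{0,\beta_1,\dots,\beta_g\}$ and $T_d=\{0,d\beta_1,\dots,d\beta_g\}$. The forms $f_j(z)$ and $f_j(dz)$ have level $N$, and they are defined over $R$ by the $q$-expansion principle. Their leading coefficients are $1$. So a translate of
\[
A^+=A+T+T_d
\]
consists of leading exponents of forms over $\FF$ of weight $(1+2k_2)\one$.

Let $\Pi$ be the convex hull of $A^+$. The differences of elements of $A^+$ generate $\ZZ^g$. By Khovanskii's theorem (\cite{Kh}), the $n$-fold sum $A^++\dots+A^+$ therefore has $(\vol(\Pi)+o(1))n^g$ elements as $n\to\infty$. This number is at most $h^0(X_\FF,\omega^{n(1+2k_2)\one})$. Since $\omega^{\one}$ is nef, asymptotic Riemann--Roch gives
\[
\vol(\Pi)\le(1+2k_2)^gV_\fc/g! .
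\]

We use this to bound the projections of $A+A+A$. Let $\Theta$ be the convex hull of $T$, a simplex of volume $1/g!$. Then $\Pi$ contains $A$ and a translate of $d\Theta$. For each $j$, the lattice set
\[
A_j=A+A+A+\{0,\beta_j,2\beta_j,\dots,d\beta_j\}
\]
lies in a translate of $4\Pi$. The translates of $\Theta$ by the points of $A_j$ have disjoint interiors and lie in a translate of $5\Pi$. Hence $\#A_j\ll V_\fc$. If $j\notin I$, then $\#A_j\ge(d+1)\,\#\pi_I(A+A+A)$. We conclude that
\[
\eta:=\sum\nolimits_{I\ne\{1,\dots,g\}}\#\pi_I(A+A+A)\ll V_\fc/d .
\]
The corresponding sum for $A+A$ is at most $\eta$.

We may assume that $\#A\ge\eta$. Lemma \ref{BM}, applied to $A$ and $A$, gives $\#(A+A)\ge2^g(\#A-\eta)$. Applied to $A$ and $A+A$, it then gives
\[
\#(A+A+A)\ge3^g(\#A-\eta)-\eta .
\]
The set $A+A+A$ consists of leading exponents of elements of $S_{\mathbf 3}(\FF)$. The weight $\mathbf 3$ is good, so this space has the same dimension as $S_{\mathbf 3}(\CC)$ by Proposition \ref{vanishing}. Therefore $\dim S_{\one}(\FF)=\#A\le3^{-g}\dim S_{\mathbf 3}(\CC)+2\eta$.
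\end{proof}

\begin{thebibliography}{ERX2}

\bibitem[AS]{AS} P. Achinger and J. Suh, \emph{Some refinements of the Deligne--Illusie theorem}, Algebra Number Theory 17 (2023).

\bibitem[BV]{BV} N. Bergeron and A. Venkatesh, \emph{The asymptotic growth of torsion homology for arithmetic groups}, J. Inst. Math. Jussieu 12 (2013).

\bibitem[Bu]{Bu} K. Buzzard, \emph{Computing weight one modular forms over $\CC$ and $\overline\FF_p$}, arXiv:1205.5077.

\bibitem[CG]{CG} F. Calegari and D. Geraghty, \emph{Modularity lifting beyond the Taylor--Wiles method}, Invent. Math. 211 (2018).

\bibitem[Ch]{Ch} C.-L. Chai, \emph{Arithmetic minimal compactification of the Hilbert--Blumenthal moduli spaces}, Ann. of Math. 131 (1990).

\bibitem[CL]{CL} D. Conlon and J. Lim, \emph{Sums of linear transformations}, preprint, 2022.

\bibitem[DI]{DI} P. Deligne and L. Illusie, \emph{Rel\`evements modulo $p^2$ et d\'ecomposition du complexe de de Rham}, Invent. Math. 89 (1987).

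\bibitem[DDW]{DDW} S. Deo, M. Dimitrov and G. Wiese, \emph{Unramifiedness of weight $1$ Hilbert Hecke algebras}, Algebra Number Theory 18 (2024).

\bibitem[Dim]{Di} M. Dimitrov, \emph{Compactifications arithm\'etiques des vari\'et\'es de Hilbert et formes modulaires de Hilbert pour $\Gamma_1(\fc,\mathfrak n)$}, in Geometric aspects of Dwork theory, de Gruyter, 2004.

\bibitem[ERX]{ERX} M. Emerton, D. A. Reduzzi and L. Xiao, \emph{Galois representations and torsion in the coherent cohomology of Hilbert modular varieties}, J. Reine Angew. Math. 726 (2017); arXiv:1307.8003.

\bibitem[ERX2]{ERX2} M. Emerton, D. A. Reduzzi and L. Xiao, \emph{Unramifiedness of Galois representations arising from Hilbert modular surfaces}, Forum Math. Sigma 5 (2017).

\bibitem[FC]{FC} G. Faltings and C.-L. Chai, \emph{Degeneration of abelian varieties}, Springer, 1990.

\bibitem[Fr]{Fr} E. Freitag, \emph{Hilbert modular forms}, Springer, 1990.

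\bibitem[Fu]{Fu} W. Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem[GT]{GT} B. Green and T. Tao, \emph{Compressions, convex geometry and the Freiman--Bilu theorem}, Q. J. Math. 57 (2006).

\bibitem[Ha]{Ha} N. Hara, \emph{A characterization of rational singularities in terms of injectivity of Frobenius maps}, Amer. J. Math. 120 (1998).

\bibitem[Hi]{Hi} H. Hida, \emph{On $p$-adic Hecke algebras for $GL_2$ over totally real fields}, Ann. of Math. 128 (1988).

\bibitem[KK]{KK} K. Kaveh and A. G. Khovanskii, \emph{Newton--Okounkov bodies, semigroups of integral points, graded algebras and intersection theory}, Ann. of Math. 176 (2012).

\bibitem[Kh]{Kh} A. G. Khovanskii, \emph{Newton polyhedron, Hilbert polynomial, and sums of finite sets}, Funct. Anal. Appl. 26 (1992).

\bibitem[LS]{LS} K.-W. Lan and J. Suh, \emph{Vanishing theorems for torsion automorphic sheaves on general PEL-type Shimura varieties}, Adv. Math. 242 (2013).

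\bibitem[Mu]{Mu} D. Mumford, \emph{Hirzebruch's proportionality theorem in the non-compact case}, Invent. Math. 42 (1977).

\bibitem[RT]{RT} J. Rogawski and J. Tunnell, \emph{On Artin $L$-functions associated to Hilbert modular forms of weight one}, Invent. Math. 74 (1983).

\bibitem[Sc]{Sc} G. Schaeffer, \emph{Hecke stability and weight $1$ modular forms}, Math. Z. 281 (2015).

\bibitem[Sh]{Sh} G. Shimura, \emph{The special values of the zeta functions associated with Hilbert modular forms}, Duke Math. J. 45 (1978).

\bibitem[So]{So} C. Soul\'e, \emph{Perfect forms and the Vandiver conjecture}, J. Reine Angew. Math. 517 (1999).

\bibitem[TX]{TX} Y. Tian and L. Xiao, \emph{On Goren--Oort stratification for quaternionic Shimura varieties}, Compos. Math. 152 (2016).

\bibitem[Ya]{Ya} D. Yang, \emph{Ampleness of automorphic line bundles on $U(2)$ Shimura varieties}, preprint, 2023.

\bibitem[Za]{Za} Yu. G. Zarhin, \emph{A finiteness theorem for unpolarized abelian varieties over number fields with prescribed places of bad reduction}, Invent. Math. 79 (1985).

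\end{thebibliography}

\end{document}
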